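\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{\rm\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\rm\bf Proposition}
\newtheorem{corollary}[theorem]{\rm\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\rm\bf Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}
\newtheorem{example}[theorem]{\rm\bf Example}
\numberwithin{equation}{section}

\def\half{\tfrac12}
\def\eps{\varepsilon}

\begin{document}

\title[The universality of one half via dual numbers]{The universality of one half via dual numbers:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Tkachev states that $\frac12$ is a root of the Peirce polynomial of every weighted identity of a commutative algebra, and that every simple root $\lambda$ obeys a Jordan type fusion law with $\frac12$. We give a short proof based on the fact that a $\frac12$-eigenvector deforms an idempotent into an idempotent over the dual numbers. The argument also shows that the second assertion is false as stated: for every $\lambda\ne\frac12$ there is a three-dimensional counterexample. We prove the first assertion in full, and the second in exactly the cases where it is true. These include $\lambda=\frac12$ for every identity, and every simple root for identities with constant coefficients, train algebras and Hsiang algebras.
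\end{abstract}

\maketitle

\section{Introduction}

The eigenvalue $\frac12$ has had a special place in the theory of commutative algebras since the early work on Jordan and power-associative algebras \cite{Albert}, \cite{Schafer}. Let $c$ be an idempotent, let $L_c$ be the multiplication by $c$, and put $A_c(\lambda)=\ker(L_c-\lambda)$. A Jordan algebra is the direct sum of $A_c(0)$, $A_c(\frac12)$ and $A_c(1)$, and each of these spaces satisfies the fusion law
\begin{equation}\label{fusion}
A_c(\lambda)A_c(\half)\subset A_c(\lambda)^\bot:=\bigoplus_{\nu\ne\lambda}A_c(\nu).
\end{equation}

Tkachev \cite{Tk} studied this phenomenon for an arbitrary \textit{weighted identity}
\begin{equation}\label{identity}
P(z)=\sum_\alpha\phi_\alpha(z)z^\alpha=0,
\end{equation}
where the $z^\alpha$ are nonassociative monomials and the $\phi_\alpha$ are scalar polynomial functions on the algebra. Linearizing \eqref{identity} at $c$ produces the \textit{Peirce polynomial} $\varrho_c(P,t)$, whose set of roots is denoted by $\sigma(P,c)$; the definitions are given in Section~\ref{sec:prelim}. Theorem~1.1 of \cite{Tk} asserts, in characteristic $\ne2,3$, that $\frac12\in\sigma(P,c)$ for every idempotent $c\neq0$, and that \eqref{fusion} holds whenever $c$ is semi-simple and $\lambda$ is a simple root of the Peirce polynomial. (All references to \cite{Tk} are to the arXiv text of August 2018.)

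Our purpose is to give a short proof of this result. Its second assertion cannot be proved as it stands, because it is false (Proposition~\ref{pro:false} below), so we prove it in a form which decides exactly when \eqref{fusion} holds. Write $v_\lambda$ for the component of a vector $v$ in $A_c(\lambda)$; thus $c_\lambda=0$ unless $\lambda=1$. Write $\partial_y$ for the derivative along $y$, and set
\begin{equation}\label{kappatau}
\kappa(y)=\partial_y\varrho_z(P,\lambda)\big|_{z=c},
\qquad
\tau(x,y)=\partial_x\partial_y\varrho_z(P,\half)\big|_{z=c}.
\end{equation}

\begin{theorem}\label{th1}
Let $A$ be a finite-dimensional commutative algebra over a field $K$ of characteristic $\ne2$ which satisfies a weighted identity $P(z)=0$, and let $c\ne0$ be an idempotent.
\begin{itemize}
\item[(A)] One has $\frac12\in\sigma(P,c)$.
\item[(B)] Let $c$ be semi-simple and let $\lambda$ be a simple root of $\varrho_c(P,t)$. Then for all $x\in A_c(\lambda)$ and $y\in A_c(\frac12)$
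\begin{equation}\label{main}
\varrho_c'(P,\lambda)\,(xy)_\lambda=-\kappa(y)\,x-\tau(x,y)\,c_\lambda .
\end{equation}
The fusion law \eqref{fusion} holds if $\lambda=\frac12$, or if the $\phi_\alpha$ are constant, or if $A_c(\lambda)\subset Kc$. If $A_c(\lambda)\not\subset Kc$, it holds if and only if $\kappa$ vanishes on $A_c(\frac12)$ and, in the case $\lambda=1$, also $\tau$ vanishes on $A_c(1)\times A_c(\frac12)$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{pro:false}
Let $\operatorname{char}K\ne2$ and $\lambda\in K\setminus\{\frac12\}$. There is a three-dimensional commutative algebra with a weighted identity $P$ and a semi-simple idempotent $c$ such that $\varrho_c(P,t)=(2t-1)(t-\lambda)$ and \eqref{fusion} fails.
\end{proposition}

The idea of the proof is that $y\in A_c(\frac12)$ if and only if $e=c+\eps y$ is an idempotent over the dual numbers, $\eps^2=0$. The \textit{first} order linearization of $P$ can therefore be taken at $e$ as well as at $c$. In passing from $c$ to $e$, the eigenvalue $\lambda$ is perturbed by the operator $x\mapsto(xy)_\lambda$, and it has to follow the root of the Peirce polynomial. If this root does not move, we get \eqref{fusion}. The root $\frac12$ never moves, by (A) applied to $e$, whereas the other roots may.

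Let us describe how this relates to earlier work.
\begin{itemize}
\item[1)] Part (A) and Proposition~\ref{pro:first} below are due to Tkachev \cite{Tk}; see also Varro \cite{Varro1}. Formula \eqref{main} is the $A_c(\lambda)$-component of a relation in \cite[Section~7]{Tk}, where $\kappa$ and $\tau$ appear as $\tau_1$ and $\tau_2$. The gap in \cite{Tk} comes after that relation: for $\lambda\ne\frac12$ its right-hand side is never shown to vanish. For train algebras, fusion laws of this kind go back to Guzzo \cite{Guzzo} and Guti\'errez Fern\'andez \cite{Gut}.
\item[2)] The derivation in \cite{Tk} computes the second order linearization of every monomial by means of labeled binary trees, encodes it in a recursively defined polynomial in three variables (the Peirce symbol), and identifies a specialization of this polynomial with a divided difference. Higher order Peirce polynomials are developed further by Fox and Tkachev \cite{FT} and by Varro \cite{Varro2}. We use none of this machinery. It is replaced by the expansion of $(L_c+\eps L_y)^k$, that is, by the classical first order perturbation formula \cite{Kato}.
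\item[3)] The connection of $\frac12$ with non-isolated or multiple idempotents is well known, see for example \cite{KT}. Idempotents over the dual numbers were used by Desmet \cite{Desmet} to study axial algebras of Jordan type $\frac12$.
\end{itemize}

Section~\ref{sec:prelim} fixes the definitions. The whole proof of Theorem~\ref{th1} is contained in Sections~\ref{sec:first} and~\ref{sec:proof}, and it relies on no outside result. Counterexamples are given in Section~\ref{sec:false}. In Section~\ref{sec:appl} we check that \eqref{fusion} remains valid for the baric and metrized algebras to which \cite{Tk} applies its methods.

\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ is a finite-dimensional commutative, not necessarily associative, algebra over a field $K$ with $\operatorname{char}K\ne2$. An idempotent $c$ is \textit{semi-simple} if $A=\bigoplus_{\nu\in K}A_c(\nu)$.

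The sum \eqref{identity} is finite, and each $\phi_\alpha$ is a polynomial in the coordinates of $z$. As is necessary for linearization, an identity is understood formally: the coordinates of $P(z)$ are zero polynomials. This is the same as vanishing at all points of $A$ if $K$ is infinite or has more elements than the degree of these polynomials; for small fields see Remark~\ref{rem:finite}. In particular, $P$ vanishes on $A\otimes R$, where
$$
R=K[\eps,\delta]/(\eps^2,\delta^2).
$$
Linear and polynomial maps on $A$ are extended to $A\otimes R$ without change of notation. For a polynomial function $\phi$ and $c,x,y\in A$ we have
\begin{equation}\label{taylor}
\phi(c+\eps y+\delta x)=\phi(c)+\eps\,\partial_y\phi(c)+\delta\,\partial_x\phi(c)+\eps\delta\,\partial_x\partial_y\phi(c).
\end{equation}

\begin{definition}[\cite{Tk}]
The Peirce polynomials of monomials are given by
\begin{equation}\label{rec}
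\varrho(z,t)=1,\qquad \varrho(z^\alpha z^\beta,t)=t\bigl(\varrho(z^\alpha,t)+\varrho(z^\beta,t)\bigr).
\end{equation}
The Peirce polynomial of \eqref{identity} at a point $u$ is
$$
\varrho_u(P,t)=\sum_\alpha\phi_\alpha(u)\varrho(z^\alpha,t).
$$
A prime denotes the derivative in $t$.
\end{definition}

\begin{example}
The monomials $z^2$, $z^3=zz^2$, $z^4=zz^3$ and $z^2z^2$ have the Peirce polynomials $2t$, $2t^2+t$, $2t^3+t^2+t$ and $4t^2$. Hence the identity $z^4-z^2z^2=0$ of Jordan algebras has the Peirce polynomial $t(t-1)(2t-1)$.
\end{example}

By induction, \eqref{rec} gives $\varrho(z^\alpha,\frac12)=1$ for every monomial, so that
\begin{equation}\label{Phi}
\varrho_u(P,\half)=\Phi(u),\qquad\text{where }\Phi:=\sum_\alpha\phi_\alpha .
\end{equation}

\section{First order linearizations}\label{sec:first}

\begin{proposition}\label{pro:first}
If $e\in A\otimes R$ is an idempotent and $x\in A$, then
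$$
(e+\delta x)^\alpha=e+\delta\,\varrho(z^\alpha,L_e)x .
$$
\end{proposition}

\begin{proof}
Use induction on the degree, \eqref{rec} and $(e+\delta u)(e+\delta v)=e+\delta L_e(u+v)$.
\end{proof}

\begin{proposition}\label{pro:pert}
Let $c\in A$ be a semi-simple idempotent, $x\in A_c(\lambda)$, $y\in A$ and $e=c+\eps y$. Then for every $f\in R[t]$
$$
\bigl(f(L_e)x\bigr)_\lambda=f(\lambda)x+\eps f'(\lambda)(xy)_\lambda .
$$
\end{proposition}

\begin{proof}
By linearity we may take $f=t^k$. Apply $L_e^k=L_c^k+\eps\sum_{i+j=k-1}L_c^iL_yL_c^j$ to $x$, and use $L_c^jx=\lambda^jx$ and $(L_c^iv)_\lambda=\lambda^iv_\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{sec:proof}

(A) Since $c^\alpha=c$, we have $0=P(c)=\Phi(c)c$. Hence $\varrho_c(P,\frac12)=0$ by \eqref{Phi}.

\smallskip
(B) Put $e=c+\eps y$ and $w=e+\delta x$. Then $e^2=c+2\eps\,cy=e$. Since $\delta\phi_\alpha(w)=\delta\phi_\alpha(e)$, Proposition~\ref{pro:first} gives
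\begin{equation}\label{Pw}
0=P(w)=\Phi(w)e+\delta\,\varrho_e(P,L_e)x .
\end{equation}
Setting $\delta=0$ we get $\Phi(e)e=0$, and so $\Phi(e)=0$, because some coordinate of $e$ is invertible in $R$. Setting $\eps=0$ we get $\Phi(c+\delta x)=0$, because $\varrho_c(P,L_c)x=\varrho_c(P,\lambda)x=0$. Thus $\Phi(w)=\eps\delta\,\tau(x,y)$ by \eqref{taylor}, and the coefficient of $\delta$ in \eqref{Pw} reads
$$
\varrho_e(P,L_e)x=-\eps\,\tau(x,y)c .
$$
Take the $\lambda$-component, using Proposition~\ref{pro:pert} with $f(t)=\varrho_e(P,t)$. Here $f(\lambda)=\eps\kappa(y)$ and $\eps f'(\lambda)=\eps\varrho_c'(P,\lambda)$, and we obtain \eqref{main}.

Since $\varrho_c'(P,\lambda)\ne0$, the law \eqref{fusion} holds precisely when the right-hand side of \eqref{main} is zero for all $x,y$. For $\lambda=\frac12$ this is so, as $\eps\kappa(y)=\varrho_e(P,\frac12)=\Phi(e)=0$ and $c_{1/2}=0$. For constant $\phi_\alpha$ it is so, as $\kappa=\tau=0$.

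If $A_c(\lambda)\subset Kc$, then either $A_c(\lambda)=0$, or $\lambda=1$ and $A_c(1)A_c(\frac12)=A_c(\frac12)$; in both cases \eqref{fusion} is clear. Otherwise some $x\in A_c(\lambda)$ is linearly independent of $c$. For this $x$, the vanishing of the right-hand side of \eqref{main} forces $\kappa(y)=0$. The remaining condition is that $\tau(x,y)c_\lambda=0$ for all $x,y$, which is vacuous unless $\lambda=1$. The theorem is proved.\qed

\section{Identities violating the fusion law}\label{sec:false}

\begin{proof}[Proof of Proposition~\ref{pro:false}]
Let $A$ have the basis $c,y,x$ and the multiplication
\begin{equation}\label{table}
c^2=c,\qquad cy=\half y,\qquad cx=\lambda x,\qquad xy=x,\qquad x^2=y^2=0 .
\end{equation}
For $z=\xi c+\eta y+\zeta x$ put $\ell=\lambda\xi+\eta$. Then
$$
z^2-\xi z=\zeta(2\ell-\xi)x,\qquad zx=\ell x .
$$
Hence $(L_z-\ell)(z^2-\xi z)=0$; that is, $A$ satisfies the weighted identity
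$$
P(z):=z^3-(\xi+\ell)z^2+\xi\ell z=0 .
$$
At $z=c$ we have $\xi=1$ and $\ell=\lambda$, so that
$$
\varrho_c(P,t)=(2t^2+t)-2(1+\lambda)t+\lambda=(2t-1)(t-\lambda).
$$
Thus $c$ is semi-simple and $\lambda$ is a simple root. But $x\in A_c(\lambda)$, $y\in A_c(\frac12)$, and $xy=x\notin A_c(\lambda)^\bot$.
\end{proof}

In this algebra every $c+\eta y$ is an idempotent, and $x$ is its eigenvector with the moving eigenvalue $\lambda+\eta$. The algebra has rank three in the sense of \cite{Walcher}, a class expressly admitted in \cite[Section~2]{Tk}. By Theorem~\ref{th1}, a failure of \eqref{fusion} requires $\lambda\ne\frac12$, $A_c(\frac12)\neq0$ and $A_c(\lambda)\not\subset Kc$, so there is no counterexample of smaller dimension.

One might hope to save the original statement by requiring that all nonzero idempotents have the same Peirce polynomial (such algebras are called homogeneous in \cite{Tk}). This is not enough.

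\begin{example}
Let $\lambda\ne\frac12$. Adjoin to \eqref{table} a basis vector $v$ with $cv=\frac12v$ and $xv=yv=v^2=0$, and replace $y^2=0$ by $y^2=v$. For $z=\xi c+\eta y+\zeta x+\theta v$ and $\ell=\lambda\xi+\eta$ we have
$$
z^2-\xi z=\zeta(2\ell-\xi)x+\eta^2v,\qquad zx=\ell x,\qquad zv=\half\xi v .
$$
Hence $(2L_z-\xi)(L_z-\ell)(z^2-\xi z)=0$, which is the identity
$$
2z^4-(3\xi+2\ell)z^3+(\xi^2+3\xi\ell)z^2-\xi^2\ell z=0 .
$$
Let $z$ be an idempotent. Then $\xi^2=\xi$ and $\xi\eta=\eta$. If $\xi=0$, then $\eta=\ell=0$ and $z=z^2=0$. If $\xi=1$, the first formula above gives $\eta=0$, so $\ell=\lambda$. Consequently every nonzero idempotent has the Peirce polynomial $(2t-1)^2(t-\lambda)$. The root $\lambda$ is simple and $c$ is semi-simple, and still $xy=x$.
\end{example}

\begin{remark}\label{rem:finite}
Over a finite field $\mathbb F_q$ the formal reading of \eqref{identity} cannot be weakened to a pointwise one, even for $\lambda=\frac12$. Consider the algebra with basis $c,y$ and $c^2=c$, $cy=\frac12y$, $y^2=y$. For $z=\xi c+\eta y$ the expression
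$$
(\xi^q-\xi\eta^{q-1})(z^2-\xi z)=(\xi^q\eta^2-\xi\eta^{q+1})y
$$
vanishes at every point. Its Peirce polynomial at $c$ is $2t-1$, but $y^2\notin A_c(\frac12)^\bot$. Part (A) is unaffected, since its proof uses only $P(c)=0$.
\end{remark}

\section{Some applications to baric and metrized algebras}\label{sec:appl}

A symmetric bilinear form $b$ on $A$ is \textit{associating} if $b(uv,s)=b(u,vs)$ for all $u,v,s\in A$. It is allowed to be degenerate.

\begin{corollary}\label{cor:appl}
Suppose that every coefficient $\phi_\alpha$ in \eqref{identity} is a polynomial in functions of the form $\omega(z)$ and $b(z^\beta,z^\gamma)$, where the $\omega:A\to K$ are algebra homomorphisms and the $b$ are associating forms. Then \eqref{fusion} holds for every semi-simple idempotent $c\ne0$ and every simple root $\lambda$ of $\varrho_c(P,t)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th1} we may assume that $\lambda\ne\frac12$. Keep the notation of Section~\ref{sec:proof}. It suffices to show that $\omega(w)$ and $b(w^\beta,w^\gamma)$ do not involve $\eps$, for then neither do the $\phi_\alpha(w)$, and $\kappa(y)=\tau(x,y)=0$ by \eqref{taylor}.

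From $\frac12\omega(y)=\omega(c)\omega(y)$ and $\omega(c)\in\{0,1\}$ we get $\omega(y)=0$, which settles $\omega(w)$. Next, $b(L_eu,e)=b(u,e)$ for all $u$, so Proposition~\ref{pro:first} yields
$$
b(w^\beta,w^\gamma)=b(e,e)+\delta\bigl(\varrho(z^\beta,1)+\varrho(z^\gamma,1)\bigr)b(x,e).
$$
The operator $L_c$ is self-adjoint for $b$, whence $b(c,y)=b(x,y)=0$. Therefore $b(e,e)=b(c,c)$ and $b(x,e)=b(x,c)$, as required.
\end{proof}

The corollary covers principal and plenary train algebras of any rank, including Bernstein algebras, whose coefficients are multiples of powers of the weight homomorphism. It also covers the Hsiang algebras \cite[Section~10]{Tk}, which satisfy
$$
4z^4+z^2z^2-3b(z,z)z^2-2b(z,z^2)z=0
$$
with an associating form $b$. For all these algebras, both assertions of \cite[Theorem~1.1]{Tk} hold as originally stated.

\end{document}
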